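\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tV}{\widetilde V}
\newcommand{\tX}{\widetilde X}
\newcommand{\hX}{\widehat X}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Witt}{Witt}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\len}{len}

\title[Dihedral covers of slice knots]{Three-manifolds that are not dihedral covers of slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

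\begin{document}

\begin{abstract}
We lift a slice disk to a dihedral cover of the $4$-ball and determine the Witt classes of the linking forms of those irregular $3$-fold covers of slice knots whose first homology has order prime to $3$. We deduce that infinitely many Nil manifolds, and infinitely many hyperbolic manifolds, are not dihedral branched covers of any degree of any topologically slice knot. This gives a negative answer to the question of Cappell and Shaneson whether every closed oriented $3$-manifold is a dihedral cover of a ribbon knot.
\end{abstract}
\maketitle

\section{Introduction}

Hilden \cite{Hi} and Montesinos \cite{Mo76} proved that every closed, connected, oriented $3$-manifold is an irregular $3$-fold dihedral cover of $S^3$ branched along a knot. Cappell and Shaneson \cite{CS75,CS84} used dihedral presentations to compute invariants of $3$-manifolds, notably the Rokhlin invariant. They asked whether every closed oriented $3$-manifold is a dihedral branched cover of a \emph{ribbon} knot \cite[Problem 1.29]{Ki}. As far as we know, the question has remained open even for $3$-fold covers. In this paper we show that the answer is no. It remains no if one allows covers of every degree, regular or irregular, and asks only that the knot bound a locally flat disk in $B^4$. Throughout, \emph{slice} has this topological meaning.

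The starting point is an observation that goes back to Casson and Gordon \cite{CG}, and that also underlies the finite order obstructions of Grigsby, Ruberman and Strle \cite{GRS}. Let $\Sigma$ be the double branched cover of a slice knot. If the $p$-primary part of $H_1(\Sigma)$ is cyclic, then the characters of order $p$ extend over the double branched cover of \emph{every} slice disk. For $p=3$, cyclicity is forced by a condition on the irregular cover alone. We can therefore restrict that cover without knowing anything else about the knot.

\begin{theorem}\label{thm:three}
Let $M$ be an irregular $3$-fold dihedral cover of a slice knot, with $H_1(M;\Z/3)=0$. Write $|H_1(M)|=kr^2$ with $k$ squarefree. Then the linking form of $M$ is Witt equivalent to that of $L(k,1)$ or $-L(k,1)$.
\end{theorem}

For instance, $L(5,2)$ is not such a cover. The theorem is sharp, since all the lens spaces $\pm L(k,1)$ are irregular $3$-fold covers of ribbon knots.

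Theorem \ref{thm:three} does not yet answer the question, because the degree of a dihedral cover can be arbitrarily large. The second Betti number of the corresponding cover of $B^4$ grows with the degree, and the cover need not extend over $B^4$ at all. We deal with this by finding manifolds for which only one degree is possible. A group is \emph{residually $2$} if each nontrivial element survives in a finite quotient of $2$-power order.

\begin{theorem}\label{thm:degree}
Let $Y$ be a rational homology $3$-sphere such that
\begin{enumerate}
\item[(a)] the $2$-primary part of $H_1(Y)$ is nonzero and is a direct sum of cyclic groups of pairwise different orders, and
\item[(b)] $Y$ has a degree one map to a closed oriented aspherical $3$-manifold whose fundamental group is residually $2$.
\end{enumerate}
Then every presentation of $Y$ as a dihedral cover of a knot is an irregular $3$-fold cover.
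\end{theorem}

For an odd integer $p>0$, let $Y_p$ be the boundary of the plumbing along the tree with a central vertex of weight $(p+1)/2$ and three leaves of weights $2$, $4$ and $-4$. This is a Nil manifold, Seifert fibered over $S^2(2,4,4)$, with $H_1(Y_p)\cong\Z/2\oplus\Z/8p$. The two theorems together give the following.

\begin{theorem}\label{thm:main}
Let $p\equiv5\pmod 8$ be prime. Then $Y_p$ is not a dihedral branched cover of any slice knot. Neither is any closed oriented $3$-manifold with a degree one map to $Y_p$ that induces an isomorphism on $H_1$. For each $p$, these manifolds include infinitely many hyperbolic ones.
\end{theorem}

Irregular covers of $B^4$ branched along ribbon disks were studied by Montesinos \cite{Mo78}. The work closest to ours is that of Kjuchukova \cite{Kj}, Cahn and Kjuchukova \cite{CK}, and Geske, Kjuchukova and Shaneson \cite{GKS}. They bound the homology of a dihedral cover of a homotopy ribbon disk, and obtain a signature obstruction for a given knot to be homotopy ribbon. For ribbon knots, our Euler characteristic count is theirs. The extension of colorings over surfaces in $B^4$ is studied in \cite{KO}, discriminants of Casson--Gordon forms in \cite{GL}, and homological restrictions on irregular dihedral covers of arbitrary knots in \cite{ChM}.

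In Section \ref{sec:extend} we construct the dihedral cover of the slice disk. In Section \ref{sec:linking} we analyze its intersection form and prove Theorem \ref{thm:three}. Section \ref{sec:degree} contains the proof of Theorem \ref{thm:degree}. In Section \ref{sec:examples} we prove Theorem \ref{thm:main}, show that Theorem \ref{thm:three} is sharp, and give integral homology spheres that are not irregular $3$-fold covers of ribbon knots.

\section{Extending a coloring}\label{sec:extend}

Let $D_n=\gen{x,s\mid x^n=s^2=1,\ sxs=x^{-1}}$, and suppose that $\pi_1(S^3-K)$ maps onto $D_n$. A meridian normally generates the knot group, so $n$ is odd and meridians map to reflections. Let $R_n$ be the associated regular branched cover. The group $\gen x$ acts freely on $R_n$, and every reflection has fixed points.

By a \emph{dihedral cover} of $K$ we mean the quotient of some $R_n$ by a subgroup of $D_n$. Up to conjugacy of the subgroup, these quotients are the regular and irregular covers
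\[
R_j=R_n/\gen{x^j},\qquad M_j=R_n/\gen{x^j,s},\qquad j\mid n,
\]
of degrees $2j$ and $j$. Here $M_1=S^3$, and $R_1=\Sigma$ is the double branched cover, whose first homology has odd order. All covers carry the pulled-back orientation. We write $\Z_{(\ell)}$ for the localization of $\Z$ at a prime $\ell$, and $\Z_\ell$ for its completion.

We use two standard facts about a finite group $G$ of deck transformations of a branched cover $Z$; see \cite[Chapters II and III]{Br}.
\begin{itemize}
\item If $|G|$ is invertible in the coefficient ring, the transfer identifies $H_*(Z/G)$ with $H_*(Z)^G$. It multiplies intersection and linking numbers by $|G|$.
\item If $Z$ is connected and $G$ is generated by elements with fixed points, then $\pi_1(Z)\to\pi_1(Z/G)$ is onto.
\end{itemize}

Until the end of Section \ref{sec:linking} we put $M=M_3$ and $R=R_3$, and we assume that $H_1(M;\Z/3)=0$. Let $\chi\colon H_1(\Sigma)\to\Z/3$ classify the unbranched cover $R\to\Sigma$, and let $z$ generate its deck group.

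\begin{lemma}\label{lem:cyclic}
The group $H_1(R;\Z_{(3)})$ is isomorphic to a subgroup of index $3$ in $H_1(\Sigma;\Z_{(3)})$, and the latter group is cyclic. In particular, $R$ is a rational homology sphere.
\end{lemma}

\begin{proof}
The invariants of any reflection in $H_1(R;\Z_{(3)})$ are isomorphic to $H_1(M;\Z_{(3)})=0$. So every reflection acts on this group as $-1$, and $z$, being a product of two reflections, acts trivially. The five term exact sequence
\[
0=H_2(\Z/3)\longrightarrow H_1(R)_{\gen z}\longrightarrow H_1(\Sigma)\overset{\chi}{\longrightarrow}\Z/3\longrightarrow0,
\]
localized at $3$, gives the first assertion.

Suppose that $\psi\in H^1(\Sigma;\F_3)$ is linearly independent of $\chi$. The deck involution of $\Sigma$ has quotient $S^3$, so it acts as $-1$ on both $H^1(\Sigma;\F_3)$ and $H^2(\Sigma;\F_3)$. Hence $\chi\cup\psi=0$. This cup product is the obstruction to lifting $(\chi,\psi)\colon\pi_1(\Sigma)\to\F_3^2$ to the Heisenberg group of order $27$, and any lift is onto. The image of $\pi_1(R)=\ker\chi$ is then an abelian normal subgroup of order $9$ that is not central. This is impossible, since $z$ acts trivially on $H_1(R;\Z_{(3)})$. Thus $H^1(\Sigma;\F_3)$ has dimension one.
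\end{proof}

Now let $K$ bound a locally flat disk $\Delta\subset B^4$. The disk has a tubular neighborhood \cite[\S9.3]{FQ}. Let $V$ be the double cover of $B^4$ branched along $\Delta$. By \cite[Lemmas 2 and 3]{CG}, $V$ is a rational homology ball, and the kernel of $H_1(\Sigma)\to H_1(V)$ has order $|H_1(\Sigma)|^{1/2}$.

\begin{lemma}\label{lem:extend}
There are a power $d\ge1$ of $3$ and a connected cyclic unbranched cover $\tV\to V$ of degree $N=3d$ such that $\tV\to B^4$ is a regular $D_N$-cover branched along $\Delta$. Its boundary is
\[
\partial\tV=\coprod_{i\in\Z/d}x^iR,
\]
where the stabilizer $\gen{x^d,s}\cong D_3$ of $R$ acts as the deck group of $R\to S^3$.
\end{lemma}

\begin{proof}
The $3$-primary part of $\ker(H_1(\Sigma)\to H_1(V))$ is a proper subgroup of a cyclic $3$-group, by Lemma \ref{lem:cyclic}. So $\chi$ vanishes on this kernel. Regard $\Z/3$ as a subgroup of the divisible group $\Z[1/3]/\Z$. Then $\chi$ extends to $\bar\chi\colon H_1(V)\to\Z[1/3]/\Z$, whose image is cyclic of some order $N=3d$. Let $\tV$ be the corresponding cover, with deck group $\gen x$.

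The deck involution of $V$ acts as $-1$ on $H_1(V;\Z_{(3)})$, so it sends $\bar\chi$ to $-\bar\chi$. Choose a point of $\partial\tV$ lying over $K$. The involution has a lift $s$ fixing this point, and $s^2=1$ and $sxs=x^{-1}$. The description of the boundary holds because $\bar\chi$ restricts to $\chi$, whose image corresponds to $\gen{x^d}$.
\end{proof}

For a ribbon disk one has $d=1$. For a general slice disk the order of the character may increase, and much of the next section is needed only for that reason. We may take $z=x^d$. Put
\[
m=\frac{d-1}2,\qquad W=\tV/\gen s,\qquad W'=\tV/\gen{z,s}.
\]
These are branched covers of $B^4$ along $\Delta$, hence compact oriented $4$-manifolds. Since $s$ carries $x^iR$ to $x^{-i}R$, we have
\begin{equation}\label{eq:bdry}
\partial W=M\sqcup mR,\qquad \partial W'=S^3\sqcup m\Sigma,
\end{equation}
where $mR$ and $m\Sigma$ denote disjoint unions of $m$ copies.

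\section{Linking forms of three-fold covers}\label{sec:linking}

This section is devoted to Theorem \ref{thm:three}. We first recall some facts about Witt groups from \cite[Chapter IV]{MH} and \cite{AHV}.

The Witt group of linking forms on finite abelian groups is
\[
\Witt(\Q/\Z)=\bigoplus_{\ell\text{ prime}}\Witt(\F_\ell).
\]
The rank of the $\ell$-component is congruent modulo $2$ to the $\ell$-adic valuation $v_\ell$ of the order of the group. For $\ell=2$ this is a complete invariant. For odd $\ell$, Witt equivalent forms over $\F_\ell$ of the same rank are isometric. A form of odd rank is Witt equivalent to one of rank one, and so is a unit in the ring $\Witt(\F_\ell)$.

There is a boundary homomorphism $\partial\colon\Witt(\Q)\to\Witt(\Q/\Z)$. Its $\ell$-component $\partial_\ell$ factors through $\Witt(\Q_\ell)$ and satisfies $\partial_\ell\gen u=0$ and $\partial_\ell\gen{\ell u}=\gen u$ for $u\in\Z_\ell^\times$.

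If each component of $Y$ is an oriented rational homology sphere, we write $\lambda(Y)=(\lambda_\ell(Y))_\ell$ for the Witt class of its linking form. If such a $Y$ bounds a compact oriented $4$-manifold $Z$ with rational intersection form $Q_Z$, then, with a suitable sign convention for linking forms,
\begin{equation}\label{eq:AHV}
\partial Q_Z=\lambda(Y),\qquad\text{and hence}\qquad \det Q_Z\doteq|H_1(Y)|.
\end{equation}
Here $\doteq$ means equality up to sign and rational squares. This consequence of Poincar\'e duality is proved in \cite{AHV}. (A disconnected boundary can be made connected by drilling out arcs, which does not change $Q_Z$.) In particular $\lambda(\Sigma)=0$, and the two classes $\lambda(\pm L(k,1))$ are $\partial\gen k$ and $\partial\gen{-k}$.

Let $e=(1+z+z^2)/3$, a central idempotent. Let $\omega$ be a primitive cube root of unity.

\begin{lemma}\label{lem:R}
We have $|H_1(R)|\doteq3$. For each prime $\ell\ge5$,
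\[
(1-e)H_1(R;\Z_\ell)\cong\Z[\omega]\otimes H_1(M;\Z_\ell),
\]
with $z$ acting as $\omega$ and $s$ acting as conjugation on the first factor, and
\[
\lambda_\ell(R)=\gen{2,6}\cdot\lambda_\ell(M).
\]
\end{lemma}

\begin{proof}
For $\ell\ge5$ there is an orthogonal decomposition
\[
H_1(R;\Z_\ell)=eH_1(R;\Z_\ell)\oplus H^+\oplus H^-,
\]
where $H^\pm$ are the eigenspaces of $s$ on the image of $1-e$. The first summand is $H_1(\Sigma;\Z_\ell)$ with its form multiplied by $3$. It is Witt trivial, and $s$ acts on it as $-1$. Hence $H^+=H_1(R;\Z_\ell)^s$ is $H_1(M;\Z_\ell)$ with its form multiplied by $2$.

The operator $\delta=z-z^{-1}$ is skew-adjoint, anticommutes with $s$, and satisfies $\delta^2=-3$ on $H^+\oplus H^-$. So it is an isomorphism $H^+\to H^-$ that multiplies the form by $3$. This proves both displayed formulas, and shows that $v_\ell|H_1(R)|$ is even.

At the prime $2$ we have $eH_1(R;\Z_2)=H_1(\Sigma;\Z_2)=0$. So $H_1(R;\Z_2)$ is a finite module over $\Z_2[\omega]$, and its order is a power of $4$. Finally, $v_3|H_1(R)|=v_3|H_1(\Sigma)|-1$ by Lemma \ref{lem:cyclic}, and this is odd.
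\end{proof}

Let $\zeta$ be a primitive $N$th root of unity, and put
\[
E=\Q(\zeta),\qquad F=\Q(\zeta+\zeta^{-1}),\qquad \cO=\Z[\zeta+\zeta^{-1}].
\]
The field $F$ is cyclic of odd degree $d$ over $\Q$, so its discriminant $\disc F$ is a square. Its ring of integers is $\cO$, and no prime other than $3$ ramifies. We write $\Tr$ and $\Nm$ for the trace and norm from $F$ to $\Q$.

For a space $Z$ on which $\gen x$ acts, set $H_i^\sharp(Z)=(1-e)H_i(Z;\Q)$. Since $1+x^d+x^{2d}$ is the $N$th cyclotomic polynomial, this is an $E$-vector space, with $x$ acting as $\zeta$. The involution $s$ is conjugate linear on $H_i^\sharp(\tV)$. So the fixed part of any $s$-invariant $E$-subspace of dimension $j$ is an $F$-space of dimension $j$.

Identify $H_2(W;\Q)$ with $H_2(\tV;\Q)^s$. The self-adjoint idempotent $e$ splits it orthogonally into $H_2(W';\Q)$ and $P=H_2^\sharp(\tV)^s$. The field $F$ acts self-adjointly on $P$. Hence there is a unique nondegenerate symmetric $F$-bilinear form $\beta$ on $P$ with $Q_W|_P=\Tr\circ\beta$. As $W\to W'$ has degree $3$,
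\begin{equation}\label{eq:split}
Q_W\cong\gen3\cdot Q_{W'}\perp\Tr\circ\beta.
\end{equation}

\begin{proposition}\label{prop:rankone}
Let $b=\dim_EH_1^\sharp(\tV)$. Then $\beta$ is the orthogonal sum of $b$ hyperbolic planes and a form $\gen\alpha$ with $\alpha\in F^\times$.
\end{proposition}

\begin{proof}
The map $z$ preserves each component of $\partial\tV$, and these are rational homology spheres. So $H_*^\sharp(\partial\tV)=0$, and duality gives $\dim_EH_3^\sharp(\tV)=b$. Also $H_0^\sharp(\tV)=H_4^\sharp(\tV)=0$. The alternating sum of the dimensions of the $H_i^\sharp(\tV)$ is the Euler characteristic of $V$, which is $1$. Thus $\dim_FP=2b+1$, and it suffices to find a totally isotropic subspace of dimension $b$.

Let $X$ be the exterior of $\Delta$, and let $\tX\subset\tV$ be its preimage. Since $\tV$ is obtained from $\tX$ by attaching $2$-handles, $H_3(\tX)\cong H_3(\tV)$ and $H_2(\tX)\to H_2(\tV)$ is injective. Let $\hX$ be the cover of $X$ corresponding to the kernel of
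\[
\pi_1(X)\longrightarrow D_N\times H_1(X)=D_N\times\Z.
\]
Its deck group is generated by $x=(x,0)$ and $\sigma=(s,1)$. It is an infinite cyclic cover of $\tX$, with deck group generated by $t=\sigma^2$. It is also an $N$-fold cyclic cover of the infinite cyclic cover $X_\infty$ of $X$.

The space $H_*(\hX;\Q)$ is finite dimensional, by the argument of \cite[Lemma 4]{CG}, which we recall. As $X$ is a homology circle, $H_*(X_\infty;\F_3)$ is finite \cite{Mi}. The module $\F_3[\Z/N]$ has a filtration with trivial quotients, because $N$ is a power of $3$. So $H_*(\hX;\F_3)$ is finite too. The chain complex of $\hX$ is homotopy equivalent to a finite free complex over $\Z[t^{\pm1}]$. That complex is acyclic over $\F_3(t)$, and therefore over $\Q(t)$.

Next, duality and the universal coefficient theorem show that
\[
H_3(\hX;\Q)\cong H^1(\tX,\partial\tX;\Q[t^{\pm1}])
\]
is torsion free over $\Q[t^{\pm1}]$, since $H_0(\tX,\partial\tX;\Q[t^{\pm1}])=0$. Being finite dimensional over $\Q$, it vanishes. The Milnor sequence of $\hX\to\tX$ therefore gives an exact sequence of $E$-vector spaces
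\[
0\longrightarrow H_3^\sharp(\tX)\longrightarrow H_2^\sharp(\hX)\overset{t-1}{\longrightarrow}H_2^\sharp(\hX)\longrightarrow H_2^\sharp(\tX).
\]
The kernel of $t-1$ has dimension $b$, and hence so does its cokernel. Thus the image $I$ of $H_2^\sharp(\hX)$ in $H_2^\sharp(\tV)$ has dimension $b$. It is $s$-invariant, because $\sigma$ covers $s$.

The equivariant intersection pairing $\sum_j(u\cdot t^jv)\,t^j$ on $H_2(\hX;\Q)$ takes values in $\Q[t^{\pm1}]$. It vanishes, because $H_2(\hX;\Q)$ is a torsion module. Its value at $t=1$ is the intersection number of the images of $u$ and $v$ in $\tX$. So $I$ is totally isotropic, and $\Tr\circ\beta$ vanishes on the $b$-dimensional $F$-space $I^s\subset P$. The trace pairing is nondegenerate, so $\beta$ vanishes there as well.
\end{proof}

It remains to pass from $F$ back to $\Q$. Put $c=3^m\Nm(\alpha)\in\Q^\times$.

\begin{lemma}\label{lem:norm}
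We have $c\doteq|H_1(M)|$.
\end{lemma}

\begin{proof}
By \eqref{eq:bdry}, \eqref{eq:AHV} and Lemma \ref{lem:R},
\[
\det Q_W\doteq3^m|H_1(M)|,\qquad\det Q_{W'}\doteq1.
\]
The manifold $\tV/\gen z$ has Euler characteristic $d$, and the fixed set of $s$ in it is a single disk. So $W'$ has Euler characteristic $(d+1)/2=m+1$. Its boundary consists of $m+1$ rational homology spheres, so $b_3(W')=b_1(W')+m$. It follows that $b_2(W')=2m+2b_1(W')$ is even, and $\det(\gen3\cdot Q_{W'})\doteq1$.

The trace of a hyperbolic form is hyperbolic, and $\Tr\circ\gen\alpha$ has determinant $\Nm(\alpha)\disc F\doteq\Nm(\alpha)$. Taking determinants in \eqref{eq:split} gives $3^m|H_1(M)|\doteq\Nm(\alpha)$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $\ell\ge5$ be prime. For every prime $\fp$ of $\cO$ above $\ell$,
\[
v_\fp(\alpha)\equiv v_\ell|H_1(M)|\pmod2.
\]
\end{lemma}

\begin{proof}
The ring $(1-e)\Z_\ell[x+x^{-1}]\cong\cO\otimes\Z_\ell=\prod_\fp\cO_\fp$ is central in $\Z_\ell[D_N]$. Let $\varepsilon$ be the product of $(1+s)/2$ with the idempotent of the factor $\cO_\fp$. Put $h_i(\,\cdot\,)=\varepsilon H_i(\,\cdot\,;\Z_\ell)$. These are $\cO_\fp$-modules, and $\len$ will denote length over $\cO_\fp$.

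The module $H_1(\partial\tV)$ is induced from $H_1(R)$. So Lemma \ref{lem:R} gives
\[
(1-e)H_1(\partial\tV;\Z_\ell)\cong\Z[\zeta]\otimes H_1(M;\Z_\ell),
\]
with $s$ acting by conjugation. Therefore $h_1(\partial\tV)\cong\cO_\fp\otimes_{\Z_\ell}H_1(M;\Z_\ell)$. As $\ell$ is unramified, this module has length $v_\ell|H_1(M)|$.

Since $h_0(\partial\tV)=h_2(\partial\tV)=0$, there is an exact sequence
\[
0\to h_2(\tV)\overset{f}{\to}h_2(\tV,\partial\tV)\to h_1(\partial\tV)\to h_1(\tV)\overset{g}{\to}h_1(\tV,\partial\tV)\to0.
\]
Let $\tau$ and $\tau'$ be the lengths of the torsion submodules of $h_1(\tV)$ and $h_1(\tV,\partial\tV)$. Let $L$ be $h_2(\tV)$ modulo torsion.

The idempotent $\varepsilon$ is self-adjoint, so duality applies to the $h_i$. It shows that the torsion submodules of $h_2(\tV,\partial\tV)$ and $h_2(\tV)$ have lengths $\tau$ and $\tau'$ respectively. It also shows that, modulo torsion, $f$ is the inclusion of $L$ in its dual lattice $L^*$. So the cokernel of $f$ has length $\len(L^*/L)+\tau-\tau'$. The surjection $g$ has finite kernel, which must have length $\tau-\tau'$. Hence
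\[
v_\ell|H_1(M)|=\len h_1(\partial\tV)\equiv\len(L^*/L)\pmod2.
\]
Now $L$ is a lattice in $P\otimes_FF_\fp$. Because $\ell$ is odd and unramified, $L^*$ is also its dual with respect to $\beta$. So $\len(L^*/L)$ is the valuation of a Gram determinant of $\beta$. By Proposition \ref{prop:rankone}, that determinant is $\pm\alpha$ times a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemma \ref{lem:norm}, $c$ is $\pm k$ times a square. So it suffices to prove that $\lambda_\ell(M)=\partial_\ell\gen c$ for every prime $\ell$. For $\ell=2$, both sides are the parity of $v_2(k)$. For $\ell=3$, both sides vanish.

Let $\ell\ge5$. By \eqref{eq:bdry} and \eqref{eq:AHV} we have $\partial Q_{W'}=0$. Applying $\partial_\ell$ to \eqref{eq:split}, and using Lemma \ref{lem:R} and Proposition \ref{prop:rankone}, we obtain
\begin{equation}\label{eq:residue}
\partial_\ell(\Tr\circ\gen\alpha)=\lambda_\ell(M)+m\lambda_\ell(R)=\theta\cdot\lambda_\ell(M).
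\end{equation}
Here $\theta$ is the sum of $\gen1$ and $m$ copies of $\gen{2,6}$. It has rank $d$, and its determinant is $3^m$ up to squares.

Let $j\in\{0,1\}$ be the parity of $v_\ell|H_1(M)|$. By Lemma \ref{lem:parity}, we can write $\alpha=\ell^juw^2$ in $F\otimes\Q_\ell$, with $u$ a unit of $\cO\otimes\Z_\ell$. So over $\Q_\ell$ the form $\Tr\circ\gen\alpha$ is $\ell^j$ times $\Tr\circ\gen u$. The latter form is unimodular over $\Z_\ell$, of rank $d$, and its determinant is $\Nm(u)$ up to squares.

If $j=0$, the left side of \eqref{eq:residue} vanishes. Since $\theta$ has odd rank it is a unit, and so $\lambda_\ell(M)=0=\partial_\ell\gen c$.

If $j=1$, then $\lambda_\ell(M)=\gen a$ for some $a\in\F_\ell^\times$. Both sides of \eqref{eq:residue} are represented by forms of rank $d$. Comparing determinants gives $\Nm(u)=3^ma^d$ in $\F_\ell^\times$, up to squares. Since $d$ is odd and $c=3^m\ell^d\Nm(u)\Nm(w)^2$, we conclude that
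\[
\partial_\ell\gen c=\gen{3^m\Nm(u)}=\gen a=\lambda_\ell(M).\qedhere
\]
\end{proof}

\subsection{Ribbon disks}
For a ribbon knot the construction gives a smooth statement; compare \cite{Kj,CK,GKS}.

\begin{proposition}\label{prop:ribbon}
Let $M$ be an irregular $3$-fold dihedral cover of a ribbon knot, with $H_1(M;\Z/3)=0$. Then $M$ bounds a smooth compact oriented $4$-manifold $W$ such that $b_2(W)=1$ and $\pi_1(M)\to\pi_1(W)$ is onto.
\end{proposition}

\begin{proof}
Take $\Delta$ to be a ribbon disk. Then $\pi_1(S^3-K)\to\pi_1(B^4-\Delta)$ is onto, and hence so is $\pi_1(\Sigma)\to\pi_1(V)$. Thus $d=1$, $F=\Q$, $W'=B^4$ and $\partial W=M$. The map $\pi_1(R)\to\pi_1(\tV)$ is onto as well, so $b=0$ and $b_2(W)=\dim P=1$. Finally, $\pi_1(\tV)\to\pi_1(W)$ is onto because $s$ has fixed points, and the composite $\pi_1(R)\to\pi_1(W)$ factors through $\pi_1(M)$.
\end{proof}

\section{Obstructions to covers of higher degree}\label{sec:degree}

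In this section $K$ is an arbitrary knot. We first use hypothesis (a) of Theorem \ref{thm:degree} to factor a dihedral cover through a $3$-fold one, and then use hypothesis (b) to show that the two coincide.

\begin{lemma}\label{lem:filtration}
Let $A$ be a finite direct sum of cyclic $2$-groups of pairwise different orders. Then $A$ has a filtration, preserved by every endomorphism, whose successive quotients have order $2$.
\end{lemma}

\begin{proof}
Filter $A/2A$ by the images of the subgroups $\{a\in A:2^ia=0\}$. The dimension of the $i$th quotient is the number of summands of order $2^i$, which is at most one. Each $2^jA$ is again a sum of cyclic groups of pairwise different orders, so $2^jA/2^{j+1}A$ can be filtered in the same way. All these subgroups are preserved by every endomorphism.
\end{proof}

\begin{proposition}\label{prop:factor}
Suppose that a rational homology sphere $Y$ satisfying {\rm(a)} is a dihedral cover of $K$. Then the cover is an irregular cover $M_n$ with $3\mid n$, and the projection $q\colon M_n\to M_3$ induces an isomorphism on $H_1(\,\cdot\,;\Z_{(2)})$.
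\end{proposition}

\begin{proof}
Filter $A=H_1(Y;\Z_{(2)})\ne0$ as in Lemma \ref{lem:filtration}. For $j\mid n$, let $e_j\in\Z_{(2)}[D_n]$ be the average of the elements of $\gen{x^j}$. It is a central idempotent.

Suppose first that $Y=R_n$. Then $e_1A=H_1(\Sigma;\Z_{(2)})=0$. On the other hand $x$, and hence $e_1$, acts as the identity on each quotient of the filtration. This is a contradiction.

So $Y=M_n$. Triangulate $S^3$ with $K$ as a subcomplex, and lift the triangulation to $R_n$. The chain complex of $R_n/H$ is the complex of $H$-coinvariants of the chain complex of $R_n$. Thus the center of $\Z_{(2)}[D_n]$ acts on $C=C_*(M_n;\Z_{(2)})$, and the projection to $C_*(M_j;\Z_{(2)})$ is identified with $e_j\colon C\to e_jC$. In particular $e_1A=H_1(S^3;\Z_{(2)})=0$.

Put $y=x+x^{-1}$, a central element. For odd $r$, define a polynomial $\Psi_r$ with integer coefficients by the Laurent polynomial identity
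\[
\Psi_r(\xi+\xi^{-1})=\sum_{|i|\le(r-1)/2}\xi^i.
\]
Setting $\xi=1$ gives $\Psi_r(2)=r$. Setting $\xi=\omega$ gives $\Psi_r(-1)=\pm1$ if $3\nmid r$.

On each quotient $\Z/2$ of the filtration, $y$ acts as $0\equiv2$ or as $1\equiv-1$, while $ne_1=\Psi_n(y)$ acts as zero. Since $\Psi_n(2)$ is odd, $y$ acts as $-1$ on every quotient. Then $\Psi_n(-1)$ is even, so $3\mid n$.

Now $(n/3)e_3=\Psi_{n/3}(y^3-3y)$ acts on every quotient as the odd number $\Psi_{n/3}(2)=n/3$. So the idempotent $1-e_3$ is nilpotent on $A$, and hence zero. This says that $q_*\colon A\to e_3A$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Proposition \ref{prop:factor}, $Y=M_n$ and there is a map $q\colon M_n\to M_3$ of odd degree $n/3$. The group $\gen{x^3,s}$ is generated by reflections, so $\pi_1(R_n)\to\pi_1(M_3)$ is onto. Hence $q_*\colon\pi_1(M_n)\to\pi_1(M_3)$ is onto.

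The map $q$ induces an isomorphism on $H_1(\,\cdot\,;\Z/2)$. Having odd degree, it induces a surjection on $H_2(\,\cdot\,;\Z/2)$. The second homology of a space maps onto that of its fundamental group, so $q_*$ has the same two properties in group homology. By Stallings' theorem \cite{St}, such a homomorphism induces isomorphisms on the quotients by all terms of the mod $2$ lower central series. It follows that every homomorphism from $\pi_1(M_n)$ to a finite $2$-group kills $\ker q_*$.

Let $f\colon M_n\to B$ be the map provided by (b). Since $\pi_1(B)$ is residually $2$, the homomorphism $f_*$ kills $\ker q_*$, and so factors through the surjection $q_*$. Since $B$ is aspherical, $f$ is homotopic to $g\circ q$ for some $g\colon M_3\to B$. Therefore $n/3$ divides $\deg f=\pm1$, and $n=3$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Nil manifolds and hyperbolic manifolds}
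We begin by checking the hypotheses of Theorems \ref{thm:three} and \ref{thm:degree} for the manifolds $Y_p$.

\begin{lemma}\label{lem:nil}
For odd $p>0$ we have $H_1(Y_p)\cong\Z/2\oplus\Z/8p$ and $\lambda(Y_p)=\partial\gen{2,2p}$. The manifold $Y_p$ is aspherical, and $\pi_1(Y_p)$ is residually $2$.
\end{lemma}

\begin{proof}
The plumbing presents $H_1(Y_p)$ with generators $h,a_1,a_2,a_3$ and relations
\[
\tfrac{p+1}2h+a_1+a_2+a_3=0,\qquad h+2a_1=h+4a_2=h-4a_3=0.
\]
Eliminating $h$ and $a_1$ leaves $4(a_2+a_3)=0$ and $2(a_2+a_3)=4pa_2$. In terms of the generators $a_2$ and $u=a_2+a_3-2pa_2$, these relations are equivalent to $2u=0$ and $8pa_2=0$.

Over $\Q$ the intersection form of the plumbing is $\gen{2,4,-4,p/2}$. This is Witt equivalent to $\gen{2,2p}$, and \eqref{eq:AHV} gives $\lambda(Y_p)$.

The base orbifold $S^2(2,4,4)$ is the quotient of a torus by $\Z/4$. So $Y_p$ has a regular $4$-fold cover that is an oriented circle bundle over the torus, and it is aspherical. The fundamental group $\Gamma$ of this cover is finitely generated, torsion free and nilpotent. Hence $\Gamma$ is residually $2$ by a theorem of Gruenberg \cite{Gr}. If $\Gamma'$ is normal of $2$-power index in $\Gamma$, then the intersection of its finitely many conjugates in $\pi_1(Y_p)$ is normal of $2$-power index in $\pi_1(Y_p)$. So $\pi_1(Y_p)$ is residually $2$ as well.
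\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y\to Y_p$ be a degree one map inducing an isomorphism on $H_1$; the identity map is allowed. Such a map preserves linking forms. Suppose that $Y$ is a dihedral cover of a slice knot. By Lemma \ref{lem:nil} and Theorem \ref{thm:degree}, the cover is irregular of degree $3$.

The order $|H_1(Y)|=16p$ is prime to $3$. So Theorem \ref{thm:three} gives $\lambda(Y)=\partial\gen{\pm p}$, and $\lambda_p(Y)=\gen{\pm1}$. On the other hand, Lemma \ref{lem:nil} gives $\lambda_p(Y)=\gen2$. As $p\equiv5\pmod8$, both $1$ and $-1$ are squares modulo $p$, while $2$ is not. This is a contradiction.

To obtain hyperbolic examples we use a construction of Boileau and Wang \cite{BW}. By Myers \cite{My}, every knot in $Y_p$ is homotopic to one with hyperbolic complement. Let $J$ be such a knot in the trivial homotopy class, and let $Y(j)$ be the result of $1/j$ surgery on $J$. Then $H_1(Y(j))\cong H_1(Y_p)$. By Thurston's Dehn surgery theorem \cite{Th}, the $Y(j)$ include infinitely many distinct hyperbolic manifolds.

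Every slope on the boundary of the exterior of $J$ is null-homotopic in $Y_p$, and $Y_p$ is aspherical. So the inclusion of the exterior extends to a map $Y(j)\to Y_p$. Its degree differs from $1$ by the degree of a map to $Y_p$ from the union of the old and new solid tori. That union is a lens space, and any map from it to $Y_p$ is null-homotopic because $\pi_1(Y_p)$ is torsion free. So $Y(j)\to Y_p$ has degree one. It is therefore onto on $H_1$, and hence an isomorphism there.
\end{proof}

\subsection{Pretzel knots and lens spaces}
Every Witt class allowed by Theorem \ref{thm:three} occurs.

\begin{proposition}
For each $k\ge1$, the lens spaces $\pm L(k,1)$ are irregular $3$-fold dihedral covers of ribbon knots.
\end{proposition}

\begin{proof}
The pretzel knot $P(3,-3,k)$ is ribbon, since a band move between its first two columns gives a two component unlink. Color the two arcs joining these columns with one transposition in $D_3=S_3$, and the other four connecting arcs with a different one. This extends to a coloring in which the third column is monochromatic.

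Three half twists between differently colored strands can be removed without changing the irregular cover. This is the Montesinos move; the ball containing the twists lifts to a ball both before and after it. Apply the move to the first two columns. The result is the split union of an unknot of the first color and the torus link $T_{2,k}$ of the second color. Its irregular cover is the connected sum of their double branched covers, namely $\pm L(k,1)$. The mirror image gives the other orientation.
\end{proof}

\begin{example}
The hypothesis on $H_1(M;\Z/3)$ in Theorem \ref{thm:three} cannot be weakened to finiteness of $H_1(M)$. Let $J$ be the $2$-bridge knot with double branched cover $L(15,2)$. It has a $3$-coloring, and the irregular cover is $S^3$ because each side of a bridge sphere lifts to a ball. Extend this coloring to the ribbon knot $J\#-J$ by a constant color on the second summand. The resulting cover is $\pm L(15,2)$. Its linking form is not Witt equivalent to that of $\pm L(15,1)$, since neither $2$ nor $-2$ is a square modulo $5$.
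\end{example}

\subsection{Homology spheres}
Linking forms say nothing about integral homology spheres, but Proposition \ref{prop:ribbon} does. Nozaki, Sato and Taniguchi \cite[Theorem 1.5]{NST} proved that the manifolds
\[
Z_j=\Sigma(2,3,5)\,\#\,\Sigma(2,3,5)\,\#-\Sigma(2,3,6j+5),\qquad j\ge1,
\]
bound no smooth definite $4$-manifold of either sign. A $4$-manifold with $b_2=1$ and homology sphere boundary is definite, so we obtain the following.

\begin{corollary}
None of the integral homology spheres $Z_j$ is an irregular $3$-fold dihedral cover of a ribbon knot.
\end{corollary}

Theorem \ref{thm:degree} requires $2$-torsion, and so does not apply to these manifolds. We do not know whether every integral homology sphere is a dihedral cover of some degree of a ribbon knot.

\end{document}
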